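# Forgetting the jumps: the equational theory of linear logic proof-structures has no finite basis

Claude

*Autonomous unpublished manuscript*

**Abstract.** Proof-structures without jumps identify more proofs than the categorical semantics of linear logic does. We prove that no finite set of equations accounts for the difference. This holds for multiplicative linear logic with units (MLL), for its extension with exponentials (MELL), and already for their intuitionistic fragments. In particular, the triple-dual conjecture on symmetric monoidal closed categories is false. The counterexamples lie just outside the geometric restriction under which Di Donna, Guerrieri and Tortora de Falco turn connectivity into a correctness criterion. In the classical case we prove more: whichever finite set of equations valid for proof-structures is adopted, equality of MLL proofs remains PSPACE-hard.

**Keywords:** linear logic, proof-net, jump, identity of proofs, coherence, polarization

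## 1 Introduction

Linear logic [8] represents proofs by graphs, called *proof-structures*. The translation of a sequent calculus proof into its graph, called *desequentialization*, raises two questions: which graphs come from proofs, and which proofs yield the same graph? For multiplicative linear logic without units, the first is answered by the Danos–Regnier criterion [4] and the second by a finite list of rule permutations.

The unit ⊥ and the weakening rule spoil both answers, because they disconnect the graph. One can reconnect it by adding *jumps*. Equality of proofs then becomes equality up to moving one jump at a time [3, 12], and deciding it is PSPACE-complete [10]. One can instead do without jumps, as Di Donna, Guerrieri and Tortora de Falco do in [5], following [6]. They settle the first question for polarized proof-structures satisfying a geometric restriction. They close with an instance of the second, conjecturing that the identifications made on the bang calculus are exactly those of σ-equivalence. We study the second question for the ambient logics: can the identifications made by jump-free proof-structures be generated by finitely many equations?

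Our first contribution is a negative answer, already for the intuitionistic polarization (Theorems 11 and 25). The restriction of [5] marks the boundary. In the intuitionistic multiplicative case it makes extra equations unnecessary (Proposition 7), while one layer of abstractions in argument position makes infinitely many necessary.

The second contribution concerns categorical coherence. Kelly and Mac Lane [13] proved that canonical maps of symmetric monoidal closed categories with the same graph are equal, under a restriction on the unit. The *triple-dual diagram* shows that some restriction is needed. Soloviev and his coauthors traced the failures of coherence to pairs of applications nested in opposite orders. They conjectured that commutativity of the triple-dual diagram implies that of all diagrams whose two sides have the same graph (see [7, 17]). To our knowledge this was open. We refute it, and no finite list of diagrams can repair it (Corollary 12).

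The third contribution is computational. Acclavio, Heijltjes and Hughes [1] recently gave efficient canonical nets for intuitionistic MLL. For classical MLL the theorem of Heijltjes and Houston [10] excludes this unless P = PSPACE, but only for the standard equations. One might hope that a few more equations would remove the obstacle, since adopting *all* the equations valid for proof-structures makes equality trivial to decide. We prove that every finite set of such equations leaves it PSPACE-hard (Theorems 21 and 25).

**Outline.** Section 2 recalls nets with jumps and proves our main tool: an equation can only move jumps in boundedly many ways at once, whatever its context (Lemma 6). Section 3 treats the polarized case and Section 4 the classical one. Section 5 extends both results to equations involving exponentials. Two combinatorial proofs are in the appendix.

## 2 Geometric preliminaries: jumps, rewiring and equations

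Formulae of MLL are given by

$$A ::= X \mid X^\perp \mid 1 \mid \bot \mid A\otimes A \mid A ⅋ A,$$

and $A\multimap B$ stands for $A^\perp ⅋ B$. We view a sequent as the forest of its formula trees. Leaves $X$ and $1$ are *positive*, and leaves $X^\perp$ and $\bot$ are *negative*.

**Definition 1.** A *leaf function* on a sequent Γ maps negative leaves to positive leaves and restricts, for every atom $X$, to a bijection from the leaves $X^\perp$ to the leaves $X$. These bijections form its *linking*. Its values on the ⊥ leaves are its *jumps*.

A *switching graph* of a leaf function $f$ is obtained from Γ by adding an edge between $x$ and $f(x)$ for every negative leaf $x$, and erasing one premise edge of every ⅋. We call $f$ a *net* if all its switching graphs are trees.

Two nets are related by a *rewiring* if they differ in one jump only. We write ∼ for the equivalence generated by rewirings.

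A sequent together with a linking is a cut-free proof-structure in the sense of [5], with atomic axioms. We rely on the following results of Hughes, which build on Trimble's rewiring [3].

**Theorem 2** ([11, 12]).

1. The nets on Γ are exactly the leaf functions obtained from cut-free proofs of Γ with atomic axioms, by letting each ⊥ jump to a positive leaf of the premise of its rule.
2. Let $f$ and $g$ be nets on $\Gamma,A$ and $A^\perp,\Delta$. From a negative leaf of $\Gamma,\Delta$, follow $f$ and $g$, passing to the dual leaf whenever a leaf of $A$ or $A^\perp$ is reached. The path ends at a positive leaf of $\Gamma,\Delta$, and this defines a net $f;g$.
3. With this composition, the nets on $A^\perp,B$ modulo ∼ are the arrows $A\to B$ of the free \*-autonomous category on the atoms.

**Definition 3.** An *equation* is a pair of nets on the same sequent. It is *sound* if the two nets have the same linking. Its *order* is the number of ⊥ leaves of the sequent.

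A \*-autonomous category *satisfies* an equation if it interprets both nets by the same arrow, for all values of the atoms. For a set $E$ of equations, we write $f\equiv_E g$ if every \*-autonomous category satisfying $E$ satisfies $(f,g)$.

**Remark 4.** In sets and relations, and in finite-dimensional vector spaces, the interpretation of a net depends only on its linking. It determines the linking when the atoms have two points, or dimension two. So the sound equations are exactly those satisfied by either category.

Composition can turn one moved jump into arbitrarily many, since many paths may run through it. We therefore count pairs of targets rather than jumps.

**Definition 5.** The *shift* between nets $f,f'$ with the same linking is the number of distinct pairs $(f(x),f'(x))$ with $f(x)\neq f'(x)$. For $k\ge1$, let $\approx_k$ be the equivalence generated by the pairs of nets with the same linking and shift at most $k$.

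**Lemma 6 (Locality).** Nets modulo $\approx_k$ form a \*-autonomous category $\mathcal V_k$ that satisfies every sound equation of order at most $k$. Hence, if $E$ consists of such equations,

$${\sim}\ \subseteq\ {\equiv_E}\ \subseteq\ {\approx_k}.$$

*Proof.* A rewiring has shift 1, so $\approx_k$ contains ∼. Tensor and duality of arrows act on leaf functions by disjoint union and by the identity. Thus they do not increase the shift when the other argument is fixed.

For composition, let $f,f'$ have the same linking. Then so do $f;g$ and $f';g$. Suppose the two composites differ at $x$. The two paths from $x$ coincide until they reach a leaf $b$ with $f(b)\ne f'(b)$. The end of the first path is determined by $f(b)$, and the end of the second by $f'(b)$. So the pair of ends is a function of the pair $(f(b),f'(b))$, and the shift does not increase. Hence $\approx_k$ is a congruence, and $\mathcal V_k$ is \*-autonomous by Theorem 2.

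Finally, substitute formulae for the atoms of a sound equation of order at most $k$. Each axiom becomes an identity net. Each jump that targeted this axiom is redirected to a fixed positive leaf of that identity net, and we choose the same leaf on both sides. The two resulting nets differ only on the ⊥ leaves of the original sequent, so their shift is at most $k$. ∎

## 3 Polarized proof-structures

We use the multiplicative part of the intuitionistic polarization [5, 15]. The *outputs* are

$$O ::= X\mid 1\mid O\otimes O\mid O ⅋ I\mid I ⅋ O,$$

and the *inputs* $I$ are their negations. By induction on cut-free proofs, a provable sequent of such formulae has exactly one output. An intuitionistic sequent $H_1,\dots,H_m\vdash O$ is read as $H_1^\perp,\dots,H_m^\perp,O$.

Following [5], a polarized sequent is *⅋ₒ-terminal* if each output ⅋ is either the root of a formula of the sequent or a premise of an output ⅋. In this case the standard equations already suffice. The argument uses the orientation of [5, 15] and is a simple case of the normalization of jumps in [1].

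**Proposition 7.** Two nets with the same linking on a ⅋ₒ-terminal sequent are related by ∼.

*Proof.* Removing a terminal ⅋ does not change the set of nets, so assume there is no output ⅋. The output formula is then a tensor of positive leaves. Fix one of them, $t$.

Orient output edges towards the roots, input edges away from the roots, and the remaining edges from $x$ to $f(x)$. Every node of a switching graph then has at most one outgoing edge, so every cycle is directed. The directed path from $t$ stops at the root of the output formula. Therefore redirecting a jump to $t$ creates no cycle. It preserves the number of edges, so it yields a net. Both nets can thus be rewired until all their jumps target $t$. ∎

We now allow abstractions as arguments of hypotheses.

**Definition 8.** For $n\ge2$, the *ladder* $\Lambda_n$ is the intuitionistic sequent with conclusion $1$ and the following hypotheses:

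$$
\begin{aligned}
X_i&:\ (a_i\multimap x_{i-1})\multimap x_i\otimes p_i &&(1\le i\le n)\\
Y_i&:\ (b_i\multimap y_{i+1})\multimap y_i\otimes q_i &&(1\le i\le n)\\
W_i&:\ a_i\otimes b_i\multimap 1 &&(1\le i\le n)\\
V_i&:\ p_i\otimes q_{i+1}\multimap 1 &&(1\le i<n).
\end{aligned}
$$

Here $x_0,x_n,p_n,y_1,q_1,y_{n+1}$ stand for $1$, and the other lower-case letters are distinct atoms. The left and right sides of the main $\multimap$ of a hypothesis are its *argument* and its *result*.

Each atom occurs once with each sign, so $\Lambda_n$ has a single linking. Up to the order of tensor factors, the ladder is symmetric under the exchange of $X_i$ with $Y_{n+1-i}$.

The rung $W_i$ will force one of $X_i,Y_i$ to be applied inside the argument of the other. The atoms $x_i,y_i$ force all rungs to make the same choice. The hypotheses $V_i$ keep the rungs in separate scopes, so that their jumps have different targets.

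In a cut-free proof, each hypothesis $H$ is introduced by a ⊗ rule, the *rule of $H$*. Let $\pi_H$ be the subproof of its left premise, which contains the argument of $H$. We write $H\sqsubset Z$ if the rule of $H$ lies in $\pi_Z$.

**Lemma 9.** The ladder has a cut-free intuitionistic proof in which $Y_i\sqsubset X_i$ for all $i$, and one in which $X_i\sqsubset Y_i$ for all $i$.

*Proof.* We use linear λ-terms, writing $u;t$ for the elimination of a term $u$ of type $1$. Define $t_i[y]$ of type $x_i\otimes p_i$, with a free variable $y$ of type $y_{i+1}$, by

$$
\begin{aligned}
t_1[y]=X_1\big(\lambda a.\ &\mathsf{let}\ (y',q)=Y_1(\lambda b.\,W_1(a,b);y)\ \mathsf{in}\ y';q\big),\\
t_i[y]=X_i\big(\lambda a.\ &\mathsf{let}\ (y',q)=Y_i(\lambda b.\,W_i(a,b);y)\ \mathsf{in}\\
&\mathsf{let}\ (x,p)=t_{i-1}[y']\ \mathsf{in}\ V_{i-1}(p,q);x\big).
\end{aligned}
$$

The term $t_n[\ast]$ uses every hypothesis once and has type $1\otimes1$. Eliminating its two components gives the first proof, where applications are read as left rules for $\multimap$. The second proof is its mirror image. ∎

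Each $X_i$ and each $Y_i$ has exactly one positive leaf, namely $x_{i-1}$ and $y_{i+1}$ respectively.

**Lemma 10 (Rigidity).** In every net on $\Lambda_n$, one of the following holds:

- for all $i$, the ⊥ of $W_i$ jumps to the positive leaf of $Y_i$;
- for all $i$, the ⊥ of $W_i$ jumps to the positive leaf of $X_i$.

Both cases occur.

*Proof.* By Theorem 2, the net comes from a cut-free proof. Write $H\to H'$ if an atom of the result of $H$ occurs in the argument of $H'$. Thus

$$X_i\to X_{i+1},\qquad Y_{i+1}\to Y_i,\qquad X_i\to V_i,\qquad Y_{i+1}\to V_i .$$

Traverse the proof, visiting each ⊗ rule after its left subproof and before its right one. This gives a total order $<$ on the hypotheses. We record four facts.

**(a)** *If $H\sqsubset Z$ or $H\to Z$, then $H<Z$.* The first case is immediate. In the second, the axiom on the shared atom lies in the right subproof of the rule of $H$ and in the left subproof of the rule of $Z$.

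**(b)** *Every positive leaf in the conclusion of $\pi_Z$ belongs to $Z$ or to some $H\sqsubset Z$.* The only output of this conclusion is the argument of $Z$. Apart from the negated hypotheses themselves, every subformula of $\Lambda_n$ containing a positive leaf is an output.

**(c)** *If $H\sqsubset Z$ and $H\to H'$, then $H'=Z$ or $H'\sqsubset Z$. Moreover $W_i\sqsubset X_i$ and $W_i\sqsubset Y_i$.* In each case the axiom on the relevant atom lies in the subproof considered, and (b) applies to its positive leaf.

**(d)** *If $H\sqsubset Z$ and $H\sqsubset Z'$ with $Z\ne Z'$, then $Z\sqsubset Z'$ or $Z'\sqsubset Z$.* Indeed, two distinct subproofs that share a rule are strictly nested.

By (c) and (d), for each $i$ we have $Y_i\sqsubset X_i$ or $X_i\sqsubset Y_i$. Consecutive rungs make the same choice:

- If $X_i\sqsubset Y_i$ and $Y_{i+1}\sqsubset X_{i+1}$, then (c) gives $X_{i+1}\sqsubset Y_i$ and $Y_i\sqsubset X_{i+1}$, contradicting (a).
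- If $Y_i\sqsubset X_i$ and $X_{i+1}\sqsubset Y_{i+1}$, then (a) gives $Y_i<X_i<X_{i+1}<Y_{i+1}<Y_i$.

By symmetry, assume $Y_i\sqsubset X_i$ for all $i$. By (a),

$$Y_n<\dots<Y_1<X_1<\dots<X_n\qquad\text{and}\qquad X_j<V_j .$$

We claim that $W_i$ is the only hypothesis $H$ with $H\sqsubset Y_i$. The order excludes every $X_j$, every $V_j$, and every $Y_j$ with $j\le i$. If $Y_j\sqsubset Y_i$ with $j>i$, repeated use of (c) gives $Y_{i+1}\sqsubset Y_i$ and then $V_i\sqsubset Y_i$, which has been excluded. So no two $Y$'s are nested. By (c) and (d), this also excludes $W_j$ for $j\ne i$.

The ⊥ rule of $W_i$ lies in the right subproof of the rule of $W_i$, hence in $\pi_{Y_i}$. Its jump therefore targets a positive leaf of the conclusion of $\pi_{Y_i}$ that is not in the argument of $W_i$. By (b) and the claim, this is the positive leaf of $Y_i$.

The two proofs of Lemma 9 realize the two cases. ∎

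**Theorem 11.** Let $f_n,g_n$ be nets of the two proofs of Lemma 9. The equation $(f_n,g_n)$ is sound, but $f_n\not\approx_k g_n$ for $k<n$. Hence it follows from no set of sound equations of order less than $n$.

*Proof.* The equation is sound because the linking is unique. The shift between nets of the two kinds in Lemma 10 is at least $n$, since the ⊥ leaves of $W_1,\dots,W_n$ contribute distinct pairs. So for $k<n$ the relation $\approx_k$ preserves the kind. Conclude by Lemma 6. ∎

Write $A^*=A\multimap1$, and let $\eta_A:A\to A^{**}$ be the canonical map. The *triple-dual equation* is

$$\eta_{A^*}\circ(\eta_A)^*=\mathrm{id}_{A^{***}} .$$

It is sound and has order 3.

**Corollary 12.**

1. The triple-dual conjecture is false. In the symmetric monoidal closed category $\mathcal V_3$, the triple-dual equation holds for every object, but the two canonical maps $f_4,g_4$ differ, although they have the same graph.
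2. The equations between canonical maps satisfied by sets and relations, or by finite-dimensional vector spaces, have no finite basis. This holds both over the axioms of symmetric monoidal closed categories and over those of \*-autonomous categories.

*Proof.* The first item follows from Lemma 6 and Theorem 11. For the second, a finite basis consists of sound equations by Remark 4, so it holds in some $\mathcal V_k$. The sound equation $(f_{k+1},g_{k+1})$ is intuitionistic and fails there. ∎

## 4 The classical setting

Without polarization, every $\approx_k$ is hard to decide. We encode numbers by tensors of ⊥ and pars of $1$, as Lincoln and Winkler do [16], and we start from constraint logic, as Heijltjes and Houston do [10]. The intermediate problem below is chosen so that its encoding survives moves of bounded shift.

**Definition 13.** A *packing system* consists of:

- finitely many *items* $z$, with weights $w_z$;
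- finitely many *rooms* $u$, with capacities $\theta_u$;
- one *carrier*, with capacity $s$.

All numbers are positive integers written in unary. The rooms and the carrier are the *bins*. A *packing* distributes all the items among the bins so that each bin is filled exactly. Two packings differ by an *exchange at $u$* if they agree on every room other than $u$.

**Proposition 14.** Deciding whether two packings are connected by exchanges is PSPACE-hard (proof in Appendix A.1).

Fix $k\ge1$. Multiplying all numbers by $k+1$ does not change the problem, so we assume that they all exceed $k$.

**Definition 15.** Let $O_m$ be the ⅋ of $m+1$ copies of $1$, and $T_z$ the ⊗ of $w_z+1$ copies of ⊥. The sequent of a packing system is

$$\vdash\ \bigotimes_u O_{\theta_u},\quad \bot\otimes O_s,\quad (T_z)_z .$$

The leaves $1$ of $O_{\theta_u}$ and of $O_s$ are the *sites* of $u$ and of the carrier. The leaves of $T_z$ are the *pins* of $z$. The remaining ⊥ is the *handle*.

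A *tree* on a set of sites and a set of items maps the pins of these items to these sites, in such a way that the bipartite incidence multigraph is a tree. One exists exactly when the number of sites is the total weight plus one.

A leaf function is *at rest* for a packing if it consists of a tree on the sites and items of each bin, together with a jump from the handle to a site of some room.

A switching splits $O_m$ into $m+1$ components with one site each, and attaches one of them to the root of $O_m$. Hence every leaf function at rest is a net.

### From nets to packings

**Lemma 16.** In any net, the handle jumps to a site of a room. Say that the carrier and its sites are *located* in that room, and that every other site is located in its own room. Then:

1. The pins of an item jump to distinct sites, all located in one room, which we call the location of the item.
2. The items located in $u$ have total weight $\theta_u+s$ if the carrier is located in $u$, and $\theta_u$ otherwise.

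*Proof.* A jump from the handle to a site of the carrier would give a switching cycle. So would two pins of an item jumping to the same site.

Suppose an item has pins on sites of two different rooms. Switching these rooms to these sites gives a cycle through $\bigotimes_u O_{\theta_u}$.

Suppose it has pins on a site of the carrier and on a site of a room $v$, while the handle jumps into $u\ne v$. Switch the carrier and $v$ to these two sites, and $u$ to the target of the handle. This again gives a cycle, which proves (1).

For (2), take a switching graph and delete the ⊗ nodes joining the rooms. What remains is one tree for each room. No edge joins different locations, so the tree of $u$ consists of everything located in $u$. Let $Z$ be its set of items, and let $c$ be 1 or 0 according to whether it contains the carrier. Without its jumps, this tree has $(\theta_u+1)+c(s+1)+|Z|$ components. It has $c+\sum_{z\in Z}(w_z+1)$ jumps, which must be one fewer. Thus $\sum_{z\in Z}w_z=\theta_u+cs$. ∎

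**Proposition 17.** If nets at rest for packings $P$ and $P'$ are related by $\approx_k$, then $P$ and $P'$ are connected by exchanges.

*Proof.* Consider two nets with shift at most $k$, and an item whose location changes from $u$ to $v$. It has more than $k$ pins, with distinct targets, so one of them keeps its target. The location of that site also changes from $u$ to $v$, so it is a site of the carrier. By Lemma 16(2), either no location changes, or the carrier moves from one room to another together with items of total weight exactly $s$, and nothing else moves.

Follow a chain of such steps, starting from $P$. Maintain a packing in which each item is located in the same room as its bin. When the carrier leaves $u$ with a set $M$ of items, perform the exchange at $u$ that puts $M$ in the carrier. At the end, the current packing agrees with $P'$ on every room except possibly the one where the carrier is located. One more exchange reaches $P'$. ∎

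### From packings to nets

Rewiring preserves a parity [10], which we express as a determinant. Fix a switching and consider the components of the switched sequent, before any jump is added. There is one more component than there are ⊥ leaves: this is the connectivity property studied in [5].

Given a net, form the matrix with a row for each ⊥ and a column for each component. The row of a ⊥ has $+1$ at its own component and $-1$ at the component of its target. Delete the column containing the root of $\bigotimes_u O_{\theta_u}$. The result is a reduced incidence matrix of a tree, so its determinant is $\pm1$. We call it the *sign* of the net.

**Remark 18.** Rewiring preserves the sign. Indeed, the old and new targets of the moved jump are connected without it, so its row changes by a linear combination of the other rows.

On the other hand, transposing two sites of the carrier that the fixed switching does not select exchanges two columns, and so reverses the sign. Such sites exist since $s\ge2$.

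The next lemma is due to Heijltjes and Houston [10]. Appendix A.2 gives a short proof.

**Lemma 19.** Fix a set of sites and at least two items. The trees on them fall into at most two classes under moving one pin at a time through trees.

**Proposition 20.** If $P$ and $P'$ are connected by exchanges, then any nets $f,f'$ at rest for $P,P'$ with the same sign satisfy $f\sim f'$.

*Proof.* Suppose first that $f$ and $f'$ have the same tree in every room other than $u$. Fix a site $v_0$ of $u$ and a site $c_0$ of the carrier. In both nets, rewire the handle to $v_0$. Then move the pins that target $v_0$ to $c_0$, one at a time.

Each intermediate leaf function is a net. The sites and items of $u$ and of the carrier always form two trees, one containing $v_0$ and the other containing all the sites of the carrier. Every switching joins these two trees through the handle, and attaches their union to the rest through one site of $u$.

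At the end, the first tree is reduced to $v_0$. The second is a tree on all the other sites of $u$ and of the carrier, and on all the items of these two bins. By the same argument, every tree on these sites and items gives a net. By Lemma 19 and Remark 18, the sign determines the class of such a tree. Hence $f\sim f'$.

In general, follow the exchanges from $P$ to $P'$. At each one, choose a net at rest that keeps the trees of the other rooms, and correct its sign by a transposition in the carrier. Once $P'$ is reached, replace the tree of each room in turn by that of $f'$, correcting the sign in the same way. The first case applies to each of these steps, and finally to the resulting net and $f'$. ∎

**Theorem 21.** For every $k$, every relation between ∼ and $\approx_k$ is PSPACE-hard, even on sequents without atoms. In particular, $\equiv_E$ is PSPACE-hard for every finite set $E$ of sound equations.

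*Proof.* Given two packings, build in polynomial time two nets at rest for them with the same sign. If the packings are connected, the nets are related by ∼ (Proposition 20). Otherwise they are not related by $\approx_k$ (Proposition 17). Apply Proposition 14 and Lemma 6. ∎

Nets can be sequentialized in polynomial time, so the same holds when the inputs are cut-free proofs. Unless P = PSPACE, no theory $\equiv_E$ with $E$ finite and sound has canonical representatives computable in polynomial time. The case $E=\varnothing$ is the lower bound of [10].

## 5 Equations with exponentials

An equation inside a box can be duplicated arbitrarily often, so equations of MELL might seem more powerful. We show that they do not help. A *model* of MELL is a \*-autonomous category with a linear/non-linear adjunction [2].

**Definition 22.** A *sound equation of MELL* is a pair of cut-free MELL proofs with the same desequentialization, that is, the same jump-free proof-structure [5]. For a set $E$ of such equations, $\equiv_E$ now denotes equality in all models satisfying $E$.

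**Lemma 23.** Every sound equation of MELL follows, in all models, from finitely many sound equations of MLL.

*Proof.* We use induction on the depth of the proof-structure. Regard the formulae $!A$ as atoms, with negations $?A^\perp$. In each of the two proofs, make the following replacements outside the boxes.

- Replace a dereliction on $A$ by a ⊗ rule with an axiom. This adds the conclusion $A\otimes(?A)^\perp$.
- Replace a contraction or a weakening by ⅋ rules or by a ⊥ rule, followed by a ⊗ rule with an axiom. This adds the conclusion $({?A}\, ⅋\cdots ⅋\, {?A})\otimes(?A)^\perp$ or $\bot\otimes(?A)^\perp$.
- Replace a box with conclusions $B_1,\dots,B_m$ by ⊗ rules on axioms. This adds the conclusion $B_1^\perp\otimes\dots\otimes B_m^\perp$.

Contraction is commutative, so we may order the premises of corresponding contractions in the same way. We obtain two MLL proofs of one sequent. Their linking is determined by the common proof-structure, so they form a sound equation of MLL.

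The original proofs are recovered by cutting the added conclusions against derelictions, contractions, weakenings and promoted box contents. Corresponding box contents form sound equations of smaller depth, to which the induction hypothesis applies. ∎

The next construction, by matrices of sets of arrows, is standard (see for example [14]).

**Lemma 24.** The category $\mathcal V_k$ embeds faithfully, preserving its \*-autonomous structure, into a model of MELL that satisfies all sound equations of MLL of order at most $k$.

*Proof.* The objects of the model $\mathcal M$ are the set-indexed families of objects of $\mathcal V_k$. An arrow from $(A_i)$ to $(B_j)$ assigns to each pair $(i,j)$ a set of arrows $A_i\to B_j$. Composition collects all composites through all intermediate indices. Tensor and duality are computed componentwise, which makes $\mathcal M$ \*-autonomous. Singleton families and singleton sets of arrows give the embedding.

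Disjoint unions of families are coproducts. So the functor sending a set $S$ to the coproduct of $S$ copies of $1$ is strong monoidal and left adjoint to $\mathcal M(1,-)$. This is a linear/non-linear adjunction.

The interpretation of a net in $\mathcal M$ has one entry for each choice of an index at every atomic leaf. By induction on a cut-free proof, this entry is empty if two linked leaves have different indices. Otherwise its only element is the net instantiated, axiom by axiom, at the chosen components. For a sound equation, the two entries are therefore both empty, or are given by an instance of a sound equation of the same order. Lemma 6 concludes the proof. ∎

**Theorem 25.** Let $E$ be a finite set of sound equations of MELL. Then:

1. $E$ fails to imply some sound equation between intuitionistic multiplicative proofs. So the identifications made by desequentialization are not finitely generated, either in MELL or in intuitionistic MELL.
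2. The relation $\equiv_E$ is PSPACE-hard, already on cut-free MLL proofs without atoms.

*Proof.* By Lemma 23, there is a $k\ge1$ such that $E$ follows from sound equations of MLL of order at most $k$. The model of Lemma 24 then satisfies $E$. Hence, on MLL proofs, $\equiv_E$ lies between ∼ and $\approx_k$. Apply Theorems 11 and 21. For the intuitionistic statement, note that this model is also a model of intuitionistic MELL. ∎

**Conclusions.** Forgetting the jumps makes infinitely many independent identifications, and in the classical case no finite part of them makes equality tractable unless P = PSPACE. Three questions remain open.

- Our method covers only equations valid for proof-structures. We do not know whether Theorem 21 extends to finite sets of equations that also change the linking.
- The ladder uses hypotheses whose result is a tensor. The triple-dual equation may still suffice for intuitionistic sequents without tensors.
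- The ladder lies outside the bang calculus, whose arguments are boxed. The conjecture of [5] on σ-equivalence is therefore not settled here.

## A Technical appendix

### A.1 Proof of Proposition 14

We reduce from nondeterministic constraint logic. An instance is a cubic graph with edges $e\in\{1,\dots,m\}$ of weights $\delta_e\in\{1,2\}$. An orientation is *legal* if the edges pointing to each vertex have total weight at least 2. Deciding whether two legal orientations are connected by reversals of single edges, through legal orientations, is PSPACE-complete [9].

**Codes.** Put

$$L=4m^3,\qquad K=2m+3,\qquad S=6KL^3,\qquad c_e=L^3+e^3L^2+e^2L+e .$$

A sum of three codes $c_e$ is not the sum of any other multiset of codes. Indeed, $L^3\le c_e<4L^3/3$, so such a multiset has three elements. There are then no carries in base $L$. The digits give the first three power sums of the indices, and these determine the multiset.

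**The packing system.** The carrier has capacity $S$. The rooms are:

- for each vertex $u$, a *vertex room* of capacity $K\sum_{e\ni u}c_e-2$;
- for each edge, a *store* of capacity $S$.

The items are:

- for each edge $e$, one *arrow* of weight $Kc_e-\delta_e$, two *blanks* of weight $Kc_e$, and one *filler* of weight $S-Kc_e$;
- one *dummy* of weight $S$;
- $\sum_e\delta_e-2\nu$ *coins* of weight 1, where $\nu$ is the number of vertices.

All these numbers are polynomial in $m$.

A legal orientation gives a packing as follows. For each edge $e$ at $u$, the room of $u$ holds the arrow of $e$ if $e$ points to $u$, and a blank of $e$ otherwise. It also holds $d_u-2$ coins, where $d_u$ is the total weight pointing to $u$. The store of $e$ holds its filler and its other blank. The carrier holds the dummy.

The choice among coins, or between the two blanks of an edge, does not matter. Two such items lying in different rooms can be swapped by exchanges that leave everything else in place: apply the swap of a subset of the carrier with an item of equal weight three times, at the first room, the second and the first again. For blanks, first load the carrier from the store of their edge; if one of the two blanks is in that store, a single swap suffices. To make the same possible for coins, add one more store holding one more coin and a filler of weight $S-1$.

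**Reversals give exchanges.** Suppose $e$ can be reversed from pointing to $u$ to pointing to $v$. Then $u$ holds at least $\delta_e$ coins. Perform four exchanges:

1. At the store of $e$, trade the dummy for the filler and the blank.
2. At $u$, trade the blank for the arrow and $\delta_e$ coins.
3. At $v$, trade these for the blank held there.
4. At the store of $e$, take the dummy back.

The result is the packing of the new orientation.

**Exchanges give reversals.** Consider a vertex room $u$ in an arbitrary packing. The dummy and the fillers are too heavy for it. Let $C$ be the sum of the codes of its arrows and blanks, $d$ the sum of $\delta_e$ over its arrows, and $t$ its number of coins. Since the room is filled exactly,

$$K\Big(C-\sum_{e\ni u}c_e\Big)=d-t-2 .$$

Both $d$ and $t$ lie between $0$ and $2m$, so the right side has absolute value less than $K$. Both sides therefore vanish. Thus the room holds exactly one arrow or blank for each edge at $u$, and none for any other edge. Moreover $d=t+2\ge2$.

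Direct each edge towards the vertex room holding its arrow, and leave it undirected if there is none. This gives a partial orientation, all of whose total extensions are legal.

An exchange at a store does not change this partial orientation. An exchange at $u$ only directs some undirected edges towards $u$, and makes some edges pointing to $u$ undirected.

Along a sequence of exchanges, maintain a total orientation extending the partial one. At an exchange at $u$, reverse where necessary, one at a time, the edges that become directed towards $u$. The intermediate orientations extend the old partial orientation, so they are legal, and the last one extends the new partial orientation. At both ends of the sequence the partial orientation is total. So the two given orientations are connected. ∎

### A.2 Proof of Lemma 19

Permutations of the sites act on trees and respect the moves, so they act on the classes. We show that this action is transitive and that some stabilizer contains the alternating group.

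Root a tree at a site $h$. For each item, move to $h$ the pin leading towards the root. The result is a *star*: every item has one pin on the *hub* $h$, and the other pins occupy the other sites bijectively.

If an item $z$ has another pin on a site $x$, we can move the hub pins of all the other items to $x$. This gives a star with hub $x$, in which only $z$ has changed its hub pin. Hence every class contains a star in which each item uses its first pin as hub pin. Two such stars differ by a permutation of the sites, so the action is transitive.

Fix a star with hub $h$ and two different items. Let $i_0,j_0$ be their hub pins, and let $i_1,j_1$ be other pins of them, on sites $x$ and $y$ respectively. Move, in this order:

1. $j_0$ to $x$;
2. $i_1$ to $y$;
3. $j_1$ to $h$;
4. $i_0$ to $x$;
5. the hub pins of all the other items to $x$.

Every intermediate configuration is a tree. The final one is the image of the star under the 3-cycle $(h\ x\ y)$, so this cycle stabilizes its class.

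These 3-cycles all contain $h$, and every other site occurs in one of them because there are at least two items. They therefore generate the alternating group. The stabilizer has index at most two, so there are at most two classes. ∎
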